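\documentclass[12pt]{amsart}

\usepackage{mathptmx, amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\I}{\mathbf I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\subjclass[2020]{Primary 13A30; Secondary 13B22, 13D40}

\begin{document}

\title[Analytic spread of direct sums]{Analytic spread of direct sums of modules via numbers of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

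\begin{abstract}
We give a short proof of the bounds of Bivi\`a-Ausina and Monta\~no for the analytic spread of a direct sum of two modules. They are read off from a count of generators, using only Nakayama's lemma and the Hilbert--Serre theorem. We also shorten the proof of their theorem on integrally decomposable modules and show that a conjectured converse fails.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The analytic spread of an ideal in a Noetherian local ring was introduced by Northcott and Rees \cite{NR}. It measures how fast the number of generators of the powers of the ideal grows, and it controls the size of minimal reductions (see \cite[Chapter 8]{HS}). Rees developed the theory of reductions for modules in \cite{Rees87}, and Gaffney applied it to equisingularity in \cite{Gaffney92}. The basic properties of the analytic spread $\ell(M)$ of a module $M$ can be found in the work of Simis, Ulrich, and Vasconcelos \cite{SUV}.

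The behavior of this invariant under direct sums was studied by Bivi\`a-Ausina and Monta\~no. They proved in \cite[Theorem 3.6]{BM} that
$$
\ell(M)+\rank(N)\ls \ell(M\oplus N)\ls \ell(M)+\ell(N)
$$
for all modules $M$ and $N$ having a rank. This extends results of Lipman and Hyry on products of ideals (see \cite[Corollary 3.12]{BM} and \cite[8.4.4]{HS}), as well as the bound $\rank(N)\ls\ell(N)$ of \cite[2.3]{SUV}.

The difficulty lies in the lower bound, for which the proof in \cite{BM} is the only one we know. That proof identifies the Rees algebra of $M\oplus N$ with a Rees algebra over that of $M$, applies \cite[2.3]{SUV} to a localization, and builds chains of primes in a biprojective spectrum. It then uses the semicontinuity of fiber dimension, the Nullstellensatz, and the dimension formula for a general fiber. Our purpose is to replace all of these steps by one application of Nakayama's lemma.

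In Section \ref{prelim} we fix notation and recall the Hilbert--Serre theorem.

Section \ref{sums} contains the proof of the inequalities above, with no additional hypotheses (Theorem \ref{main}). Two ideas are kept from \cite{BM}: the upper bound comes from multiplying generators, and the lower bound comes from looking over a component of maximal dimension of the fiber cone of $M$. The difference is that we work in one bidegree at a time, where only linear algebra is needed (Lemma \ref{count}). We then obtain the formula of \cite{BM} that relates direct sums and products, also without multi-projective spectra (Corollary \ref{products}).

Section \ref{decomposable} is independent of the others and concerns the second principal result of \cite{BM}, on the integral closure of integrally decomposable modules. We give a direct version of its proof (Theorem \ref{closure}) and a counterexample to the converse conjectured there (Example \ref{counter}).

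\section{Preliminaries: Rees algebras, analytic spread, and Hilbert series}\label{prelim}

In this section and the next, $(R,\fm,k)$ is a Noetherian local ring with total ring of fractions $Q$, and $M$ and $N$ are finitely generated $R$-modules. We write $\mu(M)=\dim_k M/\fm M$ for the minimal number of generators. The module $M$ {\it has rank $r$} if $M\otimes_RQ\cong Q^r$.

\subsection{Rees algebras and the analytic spread}
We use the same definitions as \cite{BM} and \cite{SUV}.

\begin{defn}
Let $M$ have a rank. Its {\it Rees algebra} $\R(M)$ is the quotient of $\Sym(M)$ by the ideal of elements killed by some non-zero divisor of $R$. Its {\it fiber cone} is $\FF(M)=\R(M)/\fm\R(M)$, and its {\it analytic spread} is $\ell(M)=\dim\FF(M)$. We write $M^a$ for the component of degree $a$ of $\R(M)$.
\end{defn}

\begin{rem}\label{model}
By definition, $\R(M)$ is the image of $\Sym(M)$ in $\Sym(M)\otimes_RQ=\Sym_Q(M\otimes_RQ)$. Let $x_1,\dots,x_r$ be a basis of $M\otimes_RQ$ and let $y_1,\dots,y_e$ be a basis of $N\otimes_RQ$. Together they form a basis of $(M\oplus N)\otimes_RQ$. Hence $\R(M)\subseteq Q[x]$, $\R(N)\subseteq Q[y]$, and
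\begin{equation}\label{bigraded}
\R(M\oplus N)=\bigoplus_{a,b\gs0}M^aN^b\subseteq Q[x,y],
\end{equation}
where products are taken in the polynomial ring $Q[x,y]$. The sum is direct because $M^aN^b$ consists of forms of bidegree $(a,b)$. Note also that $N^b$ spans over $Q$ the module $Q[y]_b$ of forms of degree $b$.
\end{rem}

\subsection{Hilbert series}
Let $D$ be a {\it standard graded} $k$-algebra, that is, one generated over $D_0=k$ by finitely many elements of degree one. Its Hilbert series is $H_D(t)=\sum_{a\gs0}(\dim_kD_a)\,t^a$.

\begin{thm}[{Hilbert--Serre, see \cite[4.1.8]{BH}}]\label{HSerre}
We have $H_D(t)=q(t)/(1-t)^{\dim D}$ for some $q\in\ZZ[t]$ with $q(1)\neq0$.
\end{thm}

Thus, for $0<t<1$ the series converges to a positive number, and it has a pole of order $\dim D$ at $t=1$. In particular, $\ell(M)$ is the order of the pole at $t=1$ of
$$
H_{\FF(M)}(t)=\sum_{a\gs0}\mu(M^a)\,t^a.
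$$

\section{The analytic spread of a direct sum}\label{sums}

\subsection{The main theorem}
We now state the result of Bivi\`a-Ausina and Monta\~no.

\begin{thm}[{\cite[Theorem 3.6]{BM}}]\label{main}
If the $R$-modules $M$ and $N$ have a rank, then
$$
\max\{\ell(M)+\rank(N),\ \ell(N)+\rank(M)\}\ls\ell(M\oplus N)\ls\ell(M)+\ell(N).
$$
\end{thm}

The proof rests on the following count. We keep the notation of Remark \ref{model}, so that $e=\rank(N)$, and we let $c_b$ be the number of monomials of degree $b$ in $y_1,\dots,y_e$.

\begin{lem}\label{count}
Let $P$ be a homogeneous prime of $A=\R(M)$ containing $\fm A$, and let $D=A/P$. Then
$$
\mu(M^aN^b)\gs c_b\dim_kD_a\qquad\text{for all }a,b\gs0.
$$
\end{lem}

\begin{proof}
Let $K=A_P/PA_P$, the field of fractions of $D$. Let $E=AN^b\subseteq Q[x,y]$, a finitely generated $A$-module. Choose $u_1,\dots,u_s\in N^b$ whose images form a $K$-basis of $E\otimes_AK$.

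We first show that $s\gs c_b$. The ring $T=(A\setminus P)^{-1}Q[x]$ contains $A_P$, so it is not zero. By Nakayama's lemma the $u_i$ generate $E_P$ over $A_P$. Hence their $T$-span in $T[y]_b$ contains $N^b$, and so it is all of $T[y]_b$. Since $T[y]_b$ is free of rank $c_b$, we get $s\gs c_b$.

Now choose $v_1,\dots,v_h\in M^a$ whose images form a $k$-basis of $D_a\subseteq K$. The $v_j$ are $k$-independent in $K$ and the $u_i$ are $K$-independent in $E\otimes_AK$. Therefore the $hs$ products $v_ju_i\in M^aN^b$ have $k$-independent images in $E\otimes_AK$. The map $M^aN^b\to E\otimes_AK$ kills $\fm M^aN^b$, because $\fm\subseteq P$. It follows that $\mu(M^aN^b)\gs hs\gs hc_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a minimal prime over $\fm\R(M)$ such that $D=\R(M)/P$ has dimension $\ell(M)$. Being minimal over a homogeneous ideal, $P$ is homogeneous. We have
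$$
c_b\dim_kD_a\ \ls\ \mu(M^aN^b)\ \ls\ \mu(M^a)\,\mu(N^b),
$$
by Lemma \ref{count} and because products of generators of $M^a$ and of $N^b$ generate $M^aN^b$. Multiply by $t^{a+b}$ and sum over all $a,b\gs 0$. Using \eqref{bigraded} and $\sum_bc_bt^b=(1-t)^{-e}$, we obtain
$$
\frac{H_D(t)}{(1-t)^e}\ \ls\ H_{\FF(M\oplus N)}(t)\ \ls\ H_{\FF(M)}(t)\,H_{\FF(N)}(t)\qquad\text{for }0<t<1.
$$
By Theorem \ref{HSerre}, these three positive functions have poles at $t=1$ of orders $\ell(M)+e$, $\ell(M\oplus N)$, and $\ell(M)+\ell(N)$, respectively. Letting $t\to1$ gives
$$
\ell(M)+e\ls\ell(M\oplus N)\ls\ell(M)+\ell(N).
$$
The remaining inequality follows by exchanging $M$ and $N$.
\end{proof}

\begin{rem}\label{zero}
The argument applies as written when the modules have torsion or rank zero, when $R$ has nilpotents, and when $k$ is finite. The bound $\rank(N)\ls\ell(N)$ of \cite[2.3]{SUV} was not used, and it is recovered by taking $M=0$.
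\end{rem}

\subsection{Direct sums and products}
Multi-projective spectra are used a second time in \cite{BM}, to pass from direct sums to products. The standard comparison of a multigraded domain with its diagonal subalgebra is enough for this step.

\begin{cor}[{\cite[Corollary 3.10]{BM}}]\label{products}
If the ideals $I_1,\dots,I_{p-1}$ and the module $M$ have positive rank, then
$$
\ell(I_1\oplus\cdots\oplus I_{p-1}\oplus M)=\ell(I_1\cdots I_{p-1}M)+p-1.
$$
\end{cor}

\begin{proof}
As in \eqref{bigraded}, the fiber cone $F$ of the direct sum is $\NN^p$-graded, with components $(I_1^{n_1}\cdots I_{p-1}^{n_{p-1}}M^{n_p})\otimes_Rk$. Its diagonal subalgebra $\Delta=\bigoplus_nF_{(n,\dots,n)}$ is $\FF(I_1\cdots I_{p-1}M)$. Let $F_i$ be the component of $F$ whose degree is the $i$th unit vector.

Suppose that $\fq$ is a minimal prime of $F$ containing no $F_i$. It is $\NN^p$-homogeneous, and we may choose $z_i\in F_i\setminus\fq$ for every $i$. Each homogeneous element of $F/\fq$ is carried into the diagonal by a monomial in the $z_i$, and $z_1\cdots z_p\in\Delta$. Hence the fraction field of $F/\fq$ is generated over that of $\Delta/(\fq\cap\Delta)$ by $z_1,\dots,z_{p-1}$. These elements are algebraically independent over the latter field, since distinct monomials in them have distinct degrees modulo $\ZZ(1,\dots,1)$. Taking transcendence degrees over $k$, we get
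\begin{equation}\label{diag}
\dim F/\fq=\dim\Delta/(\fq\cap\Delta)+p-1.
\end{equation}

First choose $\fq$ with $\dim F/\fq=\dim F$. The ring $F/(F_i)$ is the fiber cone of the direct sum with its $i$th summand omitted, so it has smaller dimension than $F$ by Theorem \ref{main}. Thus $\fq$ contains no $F_i$, and \eqref{diag} gives $\dim F\ls\dim\Delta+p-1$.

Every minimal prime of $\Delta$ is contracted from a minimal prime of $F$, so we can also choose $\fq$ with $\dim\Delta/(\fq\cap\Delta)=\dim\Delta$. This dimension is positive by Remark \ref{zero}. Hence $\fq$ does not contain $F_{(1,\dots,1)}=F_1\cdots F_p$, and so it contains no $F_i$. Now \eqref{diag} gives the opposite inequality.
\end{proof}

\section{Integrally decomposable modules}\label{decomposable}

In this section $R$ is any Noetherian ring and $M\subseteq R^p$ is a submodule of rank $r>0$. For $L\subseteq\{1,\dots,p\}$ we write $M_L$ for the projection of $M$ to the coordinates in $L$. The ideals $M_i=M_{\{i\}}$ are the {\it row ideals}, and $\I_r(M)$ is the ideal of $r\times r$ minors of a matrix whose columns generate $M$. Set
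$$
\Lambda_M=\{L: |L|=r,\ \I_r(M_L)\neq0\}\qquad\text{and}\qquad J_M=\sum_{L\in\Lambda_M}\prod_{i\in L}M_i.
$$

By a {\it test ring} we mean a field or discrete valuation ring $V$ lying between $R/\fp$ and its fraction field $\kappa(\fp)$, for some minimal prime $\fp$. For any submodule $U\subseteq R^n$, let $UV$ be the $V$-span of its image in $V^n$. The {\it integral closure} $\overline U$ consists of the vectors of $R^n$ whose image lies in $UV$ for every test ring $V$ (see \cite{Rees87} and \cite[Definition 2.8]{BM}). Thus $\overline UV=UV$, and two submodules have the same integral closure exactly when they agree over all test rings.

\begin{defn}[{\cite[Definitions 4.1 and 4.6]{BM}}]
The module $M$ is {\it integrally decomposable} if $\overline{M_L}$ is the direct sum of its row ideals for every $L\in\Lambda_M$. We let $C(M)$ be the set of $h\in\overline{M_1}\oplus\cdots\oplus\overline{M_p}$ whose image lies in $M\kappa(\fp)$ for every minimal prime $\fp$.
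\end{defn}

\begin{rem}
In \cite{BM} the last condition is written $\rank(M+Rh)=r$, which is the same thing when $R$ is reduced. When $R$ has a nilpotent $\varepsilon\neq0$ it must be read as above: the vector $h=(0,\varepsilon)$ is integral over $M=R\oplus0$, but $M+Rh$ has no rank.
\end{rem}

The next theorem is derived in \cite{BM} from a determinantal criterion for integral dependence, which is based on Cramer's rule and goes back to \cite{Rees87} and \cite{Gaffney92}. We use the same idea, but apply it directly to a basis over each test ring.

\begin{thm}[{\cite[Theorem 4.9]{BM}}]\label{closure}
Each of the following conditions implies the next, and all three are equivalent when $r=p$.
\begin{enumerate}
\item[$(1)$] $M$ is integrally decomposable.
\item[$(2)$] $\overline{\I_r(M)}=\overline{J_M}$.
\item[$(3)$] $\overline M=C(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V\subseteq\kappa(\fp)$ be a test ring. A basis of $M_\fp\cong R_\fp^r$ stays independent in $\kappa(\fp)^p$, because a relation modulo $\fp$, multiplied by a non-zero socle element of $R_\fp$, would give a relation over $R_\fp$. So $MV$ is free of rank $r$.

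Assume (1). For $L\in\Lambda_M$, the module $M_LV=\overline{M_L}V$ is the direct sum of its row ideals $M_iV$, $i\in L$. Hence $\I_r(M_L)V=\prod_{i\in L}M_iV$. Summing over $L$ gives $\I_r(M)V=J_MV$, and (2) follows.

Assume (2). The inclusion $\overline M\subseteq C(M)$ is immediate from the definitions. Let $h\in C(M)$, and let $G$ be a $p\times r$ matrix whose columns are a basis of $MV$. The image of $h$ is $Gw$ for some $w\in\kappa(\fp)^r$. Choose a set $L$ of $r$ rows whose minor $d=\det G_L$ generates $\I_r(M)V=J_MV$. Then $d\neq0$, so $L\in\Lambda_M$. By Cramer's rule, $dw_j$ is the determinant of $G_L$ with its $j$th column replaced by the image of $h_L$. The row of this matrix indexed by $i$ has entries in $M_iV$, so
$$
dw_j\in\prod_{i\in L}M_iV\subseteq J_MV=dV.
$$
Thus $w\in V^r$. As $V$ was arbitrary, $h\in\overline M$ and (3) follows.

Finally, if $r=p$, then (3) reads $\overline M=\overline{M_1}\oplus\cdots\oplus\overline{M_p}$, which gives (1).
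\end{proof}

It is conjectured in \cite{BM}, after Theorem 4.9, that (2) implies (1) for every $r$. We close with a counterexample.

\begin{ex}\label{counter}
Let $R=\mathbb C\{x,y\}$, and let $M\subseteq R^3$ be generated by the columns of
$$
\left[\begin{matrix}1&0\\0&1\\1&x\end{matrix}\right].
$$
Then $r=2$ and $\I_2(M)=J_M=R$, so (2) holds. For $L=\{1,3\}$ we have $\I_2(M_L)=(x)$, and hence $L\in\Lambda_M$. If (1) held, the proof above would give $\overline{(x)}=\overline{M_1M_3}=R$, which is false.
\end{ex}

\end{document}
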